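\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{question*}{Question}
\renewcommand{\thesubsection}{\thesection\alph{subsection}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{On the field of coefficients in the Atiyah problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grabowski asked whether the set of $l^2$-Betti numbers arising from a group is unchanged when rational matrices are replaced by complex ones, and whether it at least remains countable. We answer both questions. The set is countable for every countable group, sofic or not, because the von Neumann dimension of a kernel is upper semicontinuous in the Zariski topology. It does depend on the field: for every odd prime $\ell$ we construct a finitely generated elementary amenable group, and a transcendental number which arises from this group over a field $k$ if and only if $k$ contains the $\ell$-th roots of unity. The group has no lamplighter subgroup, which answers a further question of Grabowski. The main new idea is to combine congruences between $l^2$-Betti numbers, which come from Galois theory, with Diophantine approximation.
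\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about the real numbers which occur as von Neumann dimensions of kernels of matrices over a group ring, and about their dependence on the coefficients allowed in the matrices. These numbers, the \emph{$l^2$-Betti numbers}, go back to M.~Atiyah \cite{Ati}, who asked whether they can be irrational.

Let $G$ be a countable group. A $u\times v$ matrix $A$ over $\C G$ acts by left multiplication as an operator $(l^2G)^v\to(l^2G)^u$. If $(P_{ij})$ is the orthogonal projection onto its kernel, the von Neumann dimension of the kernel is
$$
\kappa_G(A):=\sum_{i=1}^v\langle P_{ii}\delta_1,\delta_1\rangle .
$$
Given a subfield $k\subset\C$, we say that a number {\bf arises from $G$ over $k$} if it equals $\kappa_G(A)$ for some matrix $A$ over $kG$. The set of such numbers is denoted by $\cC(G,k)$. The \emph{Atiyah problem} for $G$ asks for a description of $\cC(G):=\cC(G,\Q)$. Complex coefficients appear as soon as one studies multiplicities of eigenvalues, or twists a chain complex by a flat bundle. {\L}.~Grabowski posed the following as Question~2 of \cite{Gra14}.

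\begin{question*}
Does $\cC(G)=\cC(G,\C)$ hold for every group $G$? Is $\cC(G,\C)$ at least countable?
\end{question*}

Both answers are affirmative for groups which satisfy the strong Atiyah conjecture over $\C$, for instance for virtually free groups, by a theorem of P.~Linnell \cite{Lin}. In general $\cC(G)$ can be complicated. After the computations on lamplighter groups in \cite{GZ} and \cite{DS}, T.~Austin \cite{Aus} proved that irrational values occur. Grabowski \cite{Gra14}, and M.~Pichot, T.~Schick and A.~\.Zuk \cite{PSZ}, then showed that every non-negative real number arises from some finitely generated group.

The strongest result on the role of the field is the base change theorem of A.~Jaikin-Zapirain \cite{JZ}, which extends work on algebraic coefficients in \cite{DLMSY}. It says, among other things, that for a sofic group $\kappa_G(A)$ does not depend on how the field generated by the coefficients of $A$ is embedded in $\C$. Hence $\cC(G,\C)$ is countable for sofic $G$. Restriction of scalars then gives, for sofic $G$ and any number field $K$,
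\begin{equation}\label{eq_sandwich}
[K:\Q]\cdot\cC(G,K)\ \subset\ \cC(G)\ \subset\ \cC(G,K).
\end{equation}
This leaves the first question open. It does not settle the second one either, since non-sofic groups exist \cite{OAI}.

\subsection{Results}

\begin{theorem}\label{thm_zariski}
Let $G$ be a countable group. Let $X$ be the finite-dimensional vector space of $u\times v$ matrices over $\C G$ whose entries are supported in a given finite subset of $G$. For every real number $r$, the set $\{A\in X\colon\kappa_G(A)\ge r\}$ is Zariski closed in $X$.
\end{theorem}

\begin{corollary}\label{cory_countable}
For every countable group $G$ the set $\cC(G,\C)$ is countable.
\end{corollary}

The first question has a negative answer, already for amenable groups.

\begin{theorem}\label{thm_field}
Let $\ell$ be an odd prime and let $\zeta=e^{2\pi i/\ell}$. There exist a finitely generated (locally finite)-by-cyclic group $G$ and a transcendental number $r$ such that, for every subfield $k\subset\C$ and every positive integer $m$,
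$$
mr\in\cC(G,k)\quad\Longleftrightarrow\quad [k(\zeta):k]\ \text{ divides }\ m .
$$
If $[k(\zeta):k]$ does not divide $m$, then $mr$ is not even a difference of two elements of $\cC(G,k)$.
\end{theorem}

In particular $r$ arises from $G$ over $k$ exactly when $\zeta\in k$. Thus $\cC(G)\neq\cC(G,\C)$, and also $\cC(G,\R)\ne\cC(G,\C)$. Moreover, the factor $[K:\Q]$ in \eqref{eq_sandwich} cannot be lowered for $K=\Q(\zeta)$.

The proof gives information on all the numbers which arise from this group.

\begin{theorem}\label{thm_liouville}
The group $G$ in Theorem \ref{thm_field} can be chosen so that, for some prime $p$, every element of $\cC(G,\C)$ is a Liouville number or belongs to $\Z[\frac1{\ell p}]$. Such a group contains no subgroup $U\wr\Z$ with $U$ finite and non-trivial.
\end{theorem}

The examples in \cite{Aus,Gra14,PSZ} all contain lamplighter groups, and Grabowski asked whether this is forced \cite[Problem 3]{Gra16}; see also the introduction of \cite{FS}. Theorem \ref{thm_liouville} shows that it is not.

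\subsection{Summary}

Section \ref{sec_families} proves Theorem \ref{thm_zariski} by polynomial interpolation. It is independent of the rest of the article.

The difficulty in Theorem \ref{thm_field} is that a number has to be excluded from $\cC(G,k)$, and this is a statement about all matrices at once. We make no attempt to compute their kernels. Instead, we obtain $G$ as a limit of virtually free groups $G_n$ which converge so quickly that any equality between $l^2$-Betti numbers of $G$ must already hold in $G_n$ for all large $n$. The $l^2$-Betti numbers of $G_n$ are rational, so they can be reduced modulo $\ell-1$.

In Section \ref{sec_truncated} we attach to a set $\Sigma$ of positive integers a sequence of central extensions $H_n$ of truncated lamplighter groups. We write down a matrix $T$ over $\Q(\zeta)$ whose kernel over $H_n$ counts the elements of $\Sigma$. The groups $H_n$ converge too slowly for our purpose. In Section \ref{sec_congruences} we accelerate the convergence by adding finite normal $p$-subgroups, and we show that this does not affect residues modulo $\ell-1$. The same congruence shows that, modulo $[k(\zeta):k]$, matrices over $k$ cannot see $\Sigma$. Section \ref{sec_atiyah} completes the proofs with a counting argument.

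\subsection{Open questions}

Our example has two limitations. The new number $r$ is a rational multiple of an element of $\cC(G)$, as \eqref{eq_sandwich} requires for algebraic coefficients. The group is also infinitely presented.

\begin{question}
Is there a group $G$ with $\cC(G,\C)\neq\cC(G,\overline\Q)$?
\end{question}

\begin{question}
Is there a finitely presented group $G$ with $\cC(G,\C)\neq\cC(G)$?
\end{question}

The method depends on finite subgroups of unbounded order. It says nothing about torsion-free groups, or about the rationality of the first $l^2$-Betti number of a finitely presented group.

\subsection{Acknowledgments of earlier ideas}

Encoding a set of integers in a group, and reading it with a head which travels between two marked lamps, comes from \cite{Aus,Gra14,PSZ}. Central extensions of wreath products of the kind we use go back to P.~Hall \cite{Hal}. Diagonal products go back to B.~H.~Neumann \cite{Neu}; see \cite{KP} for their use in controlling a group at widely separated scales. Our groups resemble the elementary amenable lacunary hyperbolic groups of \cite{OOS}. The congruence in Section \ref{sec_congruences} is in the spirit of Burnside's theorem on characters of groups of odd order; congruences for Betti numbers of finite covers are studied in \cite{Kio}. The use of polynomials of bounded degree in Section \ref{sec_families} is related to the natural extensions of Sylvester rank functions in \cite{JZ,JL}.

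\subsection{Notation, conventions and a lemma}

Groups and fields act on the left, all fields are subfields of $\C$, and $[x,y]=x^{-1}y^{-1}xy$. The group of $s$-th roots of unity is $\mu_s$.

We use the following standard properties of the von Neumann dimension $\dim_G$; see \cite[Chapter 1]{Luc}. It is monotone and additive on direct sums. For a bounded equivariant map $F\colon V\to W$ of Hilbert modules we have $\dim_GV=\dim_G\ker F+\dim_G\overline{\im F}$. If $H<G$ then $\cC(H,k)\subset\cC(G,k)$. If $R$ is a finite normal subgroup of $G$, then the $R$-invariant part of $\ker A$ has dimension $\kappa_{G/R}(A)/|R|$.

Let $\Phi$ be the free group on five generators $a,b,c,t,z$. A {\bf marked group} is a quotient of $\Phi$, and all quotient maps between marked groups are required to respect the generators. A matrix $A$ over $\C\Phi$ has a kernel dimension $\kappa_\Delta(A)$ in every marked group $\Delta$. Two marked groups {\bf agree up to length $\rho$} if the same words of length at most $\rho$ are trivial in both. The {\bf diagonal product} of marked groups $\Delta_i=\Phi/K_i$ is
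$$
\Delta_1\vee\Delta_2\vee\cdots:=\Phi\big/\textstyle\bigcap_iK_i .
$$
It is a subgroup of $\prod_i\Delta_i$.

We rely on two theorems. The second is applied only to virtually free groups and to amenable groups, all of which are sofic.

\begin{theorem}[\cite{Lin}]\label{thm_linnell}
Let $\Delta$ be a virtually free group, and let $N$ be a common multiple of the orders of its finite subgroups. Then $\cC(\Delta,\C)\subset\frac1N\Z$.
\end{theorem}

\begin{theorem}[\cite{JZ}]\label{thm_jaikin}
Let $\Delta$ be a sofic marked group and let $A$ be a matrix over $k\Phi$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is $\rho$ such that $|\kappa_{\Delta'}(A)-\kappa_\Delta(A)|<\varepsilon$ for every sofic marked group $\Delta'$ which agrees with $\Delta$ up to length $\rho$.
\item For every field embedding $\sigma\colon k\to\C$ we have $\kappa_\Delta(\sigma A)=\kappa_\Delta(A)$.
\end{enumerate}
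\end{theorem}

\begin{lemma}\label{lemma_list}
There is a sequence $A_1,A_2,\ldots$ of matrices over $\C\Phi$ with the following property. For every matrix $A$ over $\C\Phi$ there is $i$ such that $\kappa_\Delta(A)=\kappa_\Delta(A_i)$ for all sofic marked groups $\Delta$.
\end{lemma}

\begin{proof}
Fix a countable algebraically closed field $\mathbb K\subset\C$ of infinite transcendence degree, and enumerate the matrices over $\mathbb K\Phi$. The coefficients of $A$ generate a finitely generated field, and such a field embeds in $\mathbb K$. Now apply Theorem \ref{thm_jaikin}(2).
\end{proof}

\section{Algebraic families of matrices}\label{sec_families}

In this section $G$ is an arbitrary countable group. For a matrix $A$ with $v$ columns we put $\rk A:=v-\kappa_G(A)$. This is the dimension of the closure of the image of $A$. It is additive on direct sums, and the rank of a product is at most the rank of each factor.

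\subsection{Definitions}

Let $X$ be as in Theorem \ref{thm_zariski}, and let $V\subset X$ be an irreducible closed subvariety. We write $A(x)$ for the matrix corresponding to a point $x\in V$. Let $\mathcal O$ be the coordinate ring of $V$. Let $\mathcal O_n\subset\mathcal O$ consist of the restrictions of polynomials of degree at most $n$, and put $h(n):=\dim_\C\mathcal O_n$. For large $n$ the function $h$ is a non-zero polynomial, so
\begin{equation}\label{eq_hilbert}
h(n+1)/h(n)\to1 .
\end{equation}

We view $\mathcal O_n\otimes(l^2G)^v$ as a space of functions $\xi\colon V\to(l^2G)^v$. The coefficients of $A(x)$ are linear in $x$, so we can define
$$
B_n\colon\mathcal O_n\otimes(l^2G)^v\to\mathcal O_{n+1}\otimes(l^2G)^u,\qquad (B_n\xi)(x):=A(x)\xi(x).
$$
After a choice of bases of $\mathcal O_n$ and $\mathcal O_{n+1}$, the operator $B_n$ is a matrix over $\C G$.

\subsection{Two estimates}

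\begin{lemma}\label{lemma_lower}
For every $x\in V$ we have $\rk B_n\ge h(n)\cdot\rk A(x)$.
\end{lemma}

\begin{proof}
Let $\mathfrak m\subset\mathcal O$ be the maximal ideal of $x$ and let $W_j:=\mathcal O_n\cap\mathfrak m^j$. Since $\mathcal O$ is a Noetherian domain, $\bigcap_j\mathfrak m^j=0$. As $\mathcal O_n$ is finite-dimensional, $W_j=0$ for large $j$. Put
$$
K_j:=\ker B_n\cap\big(W_j\otimes(l^2G)^v\big).
$$
The coefficients of the function $y\mapsto A(y)-A(x)$ lie in $\mathfrak m$. Hence for $\xi\in K_j$ the vector $(1\otimes A(x))\xi$ lies in $\mathfrak m^{j+1}\otimes(l^2G)^u$. It also lies in $\mathcal O_n\otimes(l^2G)^u$, and so it lies in $W_{j+1}\otimes(l^2G)^u$.

Therefore the quotient map $W_j\to W_j/W_{j+1}$ induces a bounded equivariant map
$$
K_j\to(W_j/W_{j+1})\otimes\ker A(x),
$$
and its kernel is $K_{j+1}$. It follows that
$$
\dim_GK_j-\dim_GK_{j+1}\le\dim_\C(W_j/W_{j+1})\cdot\kappa_G(A(x)).
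$$
Summing over $j\ge0$ gives $\kappa_G(B_n)\le h(n)\,\kappa_G(A(x))$, which is the claim.
\end{proof}

\begin{lemma}\label{lemma_upper}
If $\rk A(x)\le s$ for all $x$ in a Zariski dense subset of $V$, then $\rk B_n\le h(n+1)\cdot s$.
\end{lemma}

\begin{proof}
The evaluations at the points of a dense set span the dual of $\mathcal O_{n+1}$. So we can choose points $x_1,\ldots,x_{h(n+1)}$ in this set such that the joint evaluation $\operatorname{ev}\colon\mathcal O_{n+1}\to\C^{h(n+1)}$ is an isomorphism. By the definition of $B_n$,
$$
B_n=\operatorname{ev}^{-1}\circ\Big(\bigoplus_iA(x_i)\Big)\circ\operatorname{ev}|_{\mathcal O_n},
$$
and the middle factor has rank at most $h(n+1)\,s$.
\end{proof}

\subsection{Semicontinuity and countability}

\begin{proof}[Proof of Theorem \ref{thm_zariski}]
Let $s:=v-r$ and $Z:=\{A\in X\colon\rk A\le s\}$. Let $V$ be an irreducible component of the Zariski closure of $Z$. Then $Z\cap V$ is dense in $V$, so the two lemmas give
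$$
h(n)\cdot\rk A(x)\le h(n+1)\cdot s
$$
for every $x\in V$ and every $n$. By \eqref{eq_hilbert} we get $\rk A(x)\le s$. Thus $V\subset Z$, and $Z$ is closed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cory_countable}]
Suppose that $\kappa_G$ takes values $r_1<r_2<\cdots$ on $X$. Then the sets $\{\kappa_G\ge r_i\}$ form a strictly decreasing sequence of Zariski closed subsets of $X$, which is impossible. So $-\kappa_G(X)$ is a well-ordered subset of $\R$, and hence it is countable. There are only countably many spaces $X$.
\end{proof}

\section{Truncated lamplighter groups}\label{sec_truncated}

From now on $\ell$ is an odd prime, $\zeta=e^{2\pi i/\ell}$, and $\Sigma$ is a set of positive integers. For an element $x$ of $\C\Phi$ and $i\in\Z$ we write $x_i:=t^ixt^{-i}$.

\subsection{Definition of the groups}

For $n\in\{1,2,\ldots,\infty\}$ let $H_n=H_n^\Sigma$ be the marked group defined by the following relations:
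\begin{itemize}
\item $z$ is central, and $a^\ell=b^\ell=c^\ell=z^\ell=1$;
\item $[a_i,a_j]=z$ whenever $1\le j-i\le n$ and $j-i\notin\Sigma$;
\item all the remaining pairs $x_i,y_j$ with $x,y\in\{a,b,c\}$ and $|j-i|\le n$ commute.
\end{itemize}
The group $H_n$ depends only on $\Sigma\cap[1,n]$. The quotient $\Lambda_n:=H_n/\langle z\rangle$ does not depend on $\Sigma$ at all, and $\Lambda_\infty$ is the lamplighter group $(\Z/\ell\Z)^3\wr\Z$. If $n\le n'$, then $H_{n'}$ is a quotient of $H_n$ and $\Lambda_{n'}$ is a quotient of $\Lambda_n$.

\begin{lemma}\label{lemma_hnn}
The element $z$ has order $\ell$ in $H_\infty$. For finite $n$, the elements $z$ and $a_i,b_i,c_i$ with $0\le i\le n$ generate a subgroup $F_n<H_n$ of order $\ell^{3n+4}$, and $H_n$ is an HNN extension of $F_n$ with stable letter $t$. The element $c_0c_{n+1}$ has infinite order in $H_n$.
\end{lemma}

\begin{proof}
Let $W$ be the vector space over $\mathbb F_\ell$ with basis $a_i,b_i,c_i$, $i\in\Z$. Let $\beta$ be the bilinear form with $\beta(a_i,a_j)=1$ if $j>i$ and $j-i\notin\Sigma$, and with value $0$ on all other pairs of basis vectors. The formula
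$$
(s,w)(s',w')=(s+s'+\beta(w,w'),\,w+w')
$$
makes $\mathbb F_\ell\times W$ a group, on which the shift of indices acts by automorphisms. With $z=(1,0)$, the semidirect product with $\Z$ satisfies the relations of $H_\infty$. So $z$ has order $\ell$.

The subgroup of $\mathbb F_\ell\times W$ generated by $z$ and the basis vectors with indices in $[0,n]$ has order $\ell^{3n+4}$. It is presented by those relations of $H_n$ which involve only these elements, because those relations bound the order by $\ell^{3n+4}$. The shift identifies its subgroups corresponding to the intervals $[0,n-1]$ and $[1,n]$, and the resulting HNN extension has the presentation of $H_n$.

In this HNN extension, $F_n$ and $tF_nt^{-1}$ generate their free product amalgamated over the subgroup corresponding to $[1,n]$. The elements $c_0$ and $c_{n+1}$ lie in different factors and outside the amalgamated subgroup. So their product has infinite order.
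\end{proof}

In particular, for finite $n$ the group $H_n$ is virtually free, and each of its finite subgroups is conjugate into $F_n$ (see \cite{Ser}). In the same way $\Lambda_n$ is an HNN extension of $F_n/\langle z\rangle$.

\subsection{The matrix $T$}

Put
$$
e:=\frac1{\ell^2}\sum_{i,j=0}^{\ell-1}b^ic^j,\qquad f:=\frac1{\ell^2}\sum_{i,j=0}^{\ell-1}\zeta^{-i}b^ic^j .
$$
In $\C H_n$ these are mutually orthogonal projections, and $ce=e$, $cf=f$. One may think of $e_i$ as saying that the site $i$ is blank, and of $f_i$ as saying that it is marked.

Let $T$ be the matrix over $\Q(\zeta)\Phi$, with four columns, of the following linear system in the unknowns $y^1,\ldots,y^4$. Each $y\in\{y^1,\ldots,y^4\}$ is required to satisfy
\begin{gather}
(e_0+f_0)y=y=(e_1+f_1)y,\qquad e_1y=t\,e_0y,\label{eq_travel}\\
zy=\zeta y,\label{eq_centre}
\end{gather}
and the four unknowns are linked by
\begin{equation}\label{eq_reflect}
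\begin{aligned}
f_1y^2&=a_1f_1y^1,&\qquad f_0y^3&=a_0f_0y^2,\\
f_1y^4&=a_1^{-1}f_1y^3,&\qquad f_0y^1&=a_0^{-1}f_0y^4 .
\end{aligned}
\end{equation}
The matrix $T$ depends neither on $n$ nor on $\Sigma$. Informally, a head crosses a blank interval between two marked sites four times and applies $a^{\pm1}$ at each turn. In this way it evaluates a commutator.

\subsection{Computation of the kernel}

Fix a finite $n$. The projections $e_i,f_i$ commute with $e_j,f_j$ and $a_j$ whenever $|i-j|\le n$. For $1\le j-i\le n+1$ put
$$
E_{i,j}:=e_{i+1}e_{i+2}\cdots e_{j-1},
$$
the empty product being $1$. This is a projection which commutes with $e_i,f_i,e_j,f_j$. For $1\le m\le n$ put $q_m:=f_0E_{0,m}f_m$. The projections $q_1,\ldots,q_n$ are mutually orthogonal. So are the projections $t^{1-m}q_mt^{m-1}=f_{1-m}E_{1-m,1}f_1$.

\begin{lemma}\label{lemma_travel}
A vector $y\in l^2H_n$ satisfies \eqref{eq_travel} if and only if
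\begin{equation}\label{eq_form}
y=\sum_{m=1}^n\ \sum_{i=1-m}^{0}t^iv_m\qquad\text{with } v_m\in\im q_m .
\end{equation}
In this case $f_0y=\sum_mv_m$ and $f_1y=\sum_mt^{1-m}v_m$. In particular $v_m=q_my$.
\end{lemma}

\begin{proof}
Suppose first that $y$ is given by \eqref{eq_form}. The vector $t^iv_m$ lies in the image of $f_iE_{i,i+m}f_{i+m}$, and $i\le0<i+m$. So it is fixed by $f_0$ if $i=0$, and by $e_0$ otherwise. It is fixed by $f_1$ if $i=1-m$, and by $e_1$ otherwise. This gives the first two equations in \eqref{eq_travel} and the formulas for $f_0y$ and $f_1y$. It also gives
$$
e_1y=\sum_m\sum_{i=2-m}^{0}t^iv_m=t\sum_m\sum_{i=1-m}^{-1}t^iv_m=t\,e_0y .
$$

Conversely, suppose that $y$ satisfies \eqref{eq_travel}. Below we always assume that $i\le0<j$ and $j-i\le n+1$. If $i<0$, then $e_0$ is a factor of $E_{i,j}$ and $e_1$ is a factor of $E_{i+1,j+1}$. Hence
$$
E_{i,j}y=E_{i,j}e_0y=E_{i,j}t^{-1}e_1y=t^{-1}E_{i+1,j+1}y .
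$$
By induction,
\begin{equation}\label{eq_shift}
E_{i,j}y=t^iE_{0,j-i}\,y .
\end{equation}
By \eqref{eq_travel}, the vector $E_{i,j}y$ is fixed by $e_i+f_i$ when $i=0$, and by $e_j+f_j$ when $j=1$. By \eqref{eq_shift} it is therefore fixed by both projections for all $i$ and $j$.

If $j-i=n+1$, it follows that $E_{i,j}y$ is fixed by $c_i$ and by $c_j$. The product $c_ic_j$ has infinite order by Lemma \ref{lemma_hnn}, and a square-summable function invariant under an infinite group is zero. So $E_{i,j}y=0$ in this case.

If $j-i\le n$, we get
$$
E_{i,j}y=f_jE_{i,j}y+E_{i,j+1}y,\qquad E_{i,j}y=f_iE_{i,j}y+E_{i-1,j}y .
$$
We iterate the first identity, starting from $y=E_{0,1}y$, and then iterate the second. Both iterations stop when $j-i$ reaches $n+1$. The result is
$$
y=\sum_{j=1}^nf_jE_{0,j}\,y=\sum_{j=1}^n\ \sum_{i=j-n}^{0}f_jf_iE_{i,j}\,y .
$$
By \eqref{eq_shift}, the term with indices $i,j$ equals $t^iq_{j-i}y$. This is \eqref{eq_form}, with $v_m=q_my$.
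\end{proof}

\begin{proposition}\label{prop_kernel}
For every finite $n$,
$$
\kappa_{H_n}(T)=\sum_{m\in\Sigma\cap[1,n]}\ell^{-2m-3}.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{lemma_travel}, the solutions of \eqref{eq_travel} are parametrized by vectors $v_m^1,\ldots,v_m^4\in\im q_m$, where $1\le m\le n$. Equation \eqref{eq_centre} says that $z$ acts on all of these vectors by $\zeta$.

The elements $a_0$ and $a_m$ commute with $q_m$, and $a_1t^{1-m}=t^{1-m}a_m$. Using the formulas for $f_0y$ and $f_1y$, together with the two orthogonality statements before the lemma, we see that \eqref{eq_reflect} is equivalent to
$$
v_m^2=a_mv_m^1,\qquad v_m^3=a_0v_m^2,\qquad v_m^4=a_m^{-1}v_m^3,\qquad v_m^1=a_0^{-1}v_m^4
$$
for all $m$. So $v_m^1$ determines the other three vectors, and it is subject to the single condition $v_m^1=[a_0,a_m]v_m^1$. For $m\in\Sigma$ this condition is empty. For $m\notin\Sigma$ it reads $v_m^1=\zeta v_m^1$, that is, $v_m^1=0$.

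Let $\pi\in\C\langle z\rangle$ be the projection onto the $\zeta$-eigenspace of $z$. We have found a bounded equivariant bijection between $\ker T$ and $\bigoplus_{m\in\Sigma\cap[1,n]}\im(\pi q_m)$. The element $\pi q_m$ is the projection associated with a character of the abelian group $\langle z,b_0,c_0,\ldots,b_m,c_m\rangle$. This group has order $\ell^{2m+3}$, so the trace of $\pi q_m$ is $\ell^{-2m-3}$.
\end{proof}

\section{Congruences and diagonal products}\label{sec_congruences}

Fix a prime $p\ne\ell$ with $p\equiv1\pmod{\ell-1}$. We call a positive integer {\bf admissible} if it has no prime factors other than $\ell$ and $p$. For a divisor $d$ of $\ell-1$, congruences modulo $d$ are understood in the ring $\Z[\frac1{\ell p}]$. Admissible integers and their inverses are all congruent to $1$ modulo $d$.

\subsection{Finite normal subgroups}

\begin{proposition}\label{prop_congruence}
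Let $\Delta$ be a virtually free marked group in which the orders of all finite subgroups divide an admissible integer. Let $s\in\{\ell,p\}$, and let $R$ be a finite normal $s$-subgroup such that the image of $\Delta$ in $\Aut(R)$ has admissible order. Let $k$ be a field, and let $d$ be a common divisor of $\ell-1$ and $[k(\mu_s):k]$. Then for every matrix $A$ over $k\Phi$,
$$
\kappa_\Delta(A)\equiv\kappa_{\Delta/R}(A)\pmod d .
$$
\end{proposition}

\begin{proof}
We may assume that $R$ is non-trivial. The group $\Delta$ permutes the irreducible characters of $R$, and the size of every orbit $O$ is admissible. The elements
$$
\pi_O:=\sum_{\chi\in O}\frac{\chi(1)}{|R|}\sum_{g\in R}\chi(g^{-1})\,g
$$
are mutually orthogonal central projections in $\C\Delta$, and their sum is $1$. Let $\kappa_O$ be the dimension of the space of solutions of the system $A\xi=0$, $\pi_O\xi=\xi$. Then $\kappa_\Delta(A)=\sum_O\kappa_O$, and each $\kappa_O$ lies in $\Z[\frac1{\ell p}]$ by Theorem \ref{thm_linnell}. The trivial character contributes $\kappa_{\Delta/R}(A)/|R|$, which is congruent to $\kappa_{\Delta/R}(A)$. It remains to show that the other orbits contribute a multiple of $d$.

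All characters of $R$ take values in $k':=k(\mu_{|R|})$. The abelian group $\Gal(k'/k)$ maps onto the cyclic group $\Gal(k(\mu_s)/k)$, and the kernel is an $s$-group. Since $d$ is coprime to $s$, there is a subgroup $C<\Gal(k'/k)$ of order $d$ which acts faithfully on $\mu_s$. The action of $C$ on characters commutes with that of $\Delta$. For $\sigma\in C$ we have $\sigma A=A$ and $\sigma\pi_O=\pi_{\sigma O}$. So $\kappa_{\sigma O}=\kappa_O$ by Theorem \ref{thm_jaikin}(2).

It now suffices to check that $C$ acts freely on the set of orbits of non-trivial characters. Otherwise some $\sigma\in C$ of prime order $q$ preserves such an orbit $O$. The prime $q$ divides $\ell-1$, so it does not divide $|O|$. Hence $\sigma$ fixes some $\chi\in O$.

The group $R/\ker\chi$ is a non-trivial $s$-group, so it has a central element $g$ of order $s$. By Schur's lemma $\chi(g)=\chi(1)\eta$, where $\eta$ is a primitive $s$-th root of unity. Then $\sigma\eta=\eta$, which contradicts the choice of $C$.
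\end{proof}

\subsection{Finite quotients of $\Lambda_n$}

For $n\ge1$ let $Q_n:=(\Z/\ell\Z)^3\wr(\Z/\ell^n\Z)$. This finite $\ell$-group is a quotient of $\Lambda_\infty$. It is therefore a quotient of all the groups $\Lambda_m$ and $H_m$.

\begin{lemma}\label{lemma_quotients}
For all positive integers $n$ and $\rho$ there is a finite quotient $P$ of $\Lambda_n$ which agrees with $\Lambda_n$ up to length $\rho$, and which maps onto $Q_n$ with kernel a $p$-group.
\end{lemma}

\begin{proof}
Since $\ell^n>n$, the map $\Lambda_n\to Q_n$ is injective on $F_n/\langle z\rangle$. Its kernel $K$ therefore acts freely on the Bass--Serre tree of $\Lambda_n$. As $K$ has finite index, it is a free group of finite rank. The terms of the lower $p$-central series of $K$ are normal in $\Lambda_n$, have $p$-power index in $K$, and intersect trivially. We take for $P$ the quotient of $\Lambda_n$ by a term which contains no non-trivial element of length at most $\rho$.
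\end{proof}

\subsection{The groups $G_n$ and $G$}

We construct finite marked groups $P_1,P_2,\ldots$ of admissible orders by induction. They will not depend on $\Sigma$. Suppose that $P_1,\ldots,P_{n-1}$ have been chosen, and put
\begin{align*}
G_n=G_n^\Sigma&:=H_n^\Sigma\vee P_1\vee\cdots\vee P_{n-1},\\
\Gamma_n&:=\Lambda_n\vee P_1\vee\cdots\vee P_{n-1},\\
N_n&:=\ell^{3n+4}\,|P_1|\cdots|P_{n-1}| .
\end{align*}
The group $G_n$ is a subgroup of $H_n\times P_1\times\cdots\times P_{n-1}$. So it is virtually free, and the orders of its finite subgroups divide the admissible integer $N_n$. By Theorem \ref{thm_linnell},
\begin{equation}\label{eq_discrete}
\cC(G_n,\C)\subset\tfrac1{N_n}\Z .
\end{equation}

As $\Sigma$ varies there are only finitely many marked groups $G_n^\Sigma$. Let $A_1,A_2,\ldots$ be as in Lemma \ref{lemma_list}. By Theorem \ref{thm_jaikin}(1) there is $\rho_n$ such that
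\begin{equation}\label{eq_choice}
|\kappa_\Delta(A_i)-\kappa_{G_n^\Sigma}(A_i)|<N_n^{-n}
\end{equation}
for all $i\le n$, all $\Sigma$, and all sofic marked groups $\Delta$ which agree with $G_n^\Sigma$ up to length $\rho_n$. Let $P_n$ be the group given by Lemma \ref{lemma_quotients} for $n$ and $\rho_n$. This completes the inductive step.

Finally we define
$$
G=G^\Sigma:=H_\infty^\Sigma\vee P_1\vee P_2\vee\cdots .
$$

\begin{lemma}\label{lemma_limit}
The group $G$ is a quotient of $G_n$, and it agrees with $G_n$ up to length $\rho_n$. It is (locally finite)-by-cyclic, and in particular amenable.
\end{lemma}

\begin{proof}
The group $H_\infty$ is a quotient of $H_n$. For $j\ge n$ the group $P_j$ is a quotient of $\Lambda_j$, and hence of $H_n$. So $G$ is a quotient of $G_n$.

Let $w$ be a word of length at most $\rho_n$ which is trivial in $G$. It is trivial in $P_n$, and hence in $\Lambda_n$. So it equals a power of $z$ in $H_n$. This power is trivial in $H_\infty$, where $z$ has order $\ell$, so $w$ is trivial in $H_n$. It is also trivial in $P_1,\ldots,P_{n-1}$. Thus it is trivial in $G_n$.

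The exponent sum in $t$ defines a homomorphism $G\to\Z$. Its kernel is generated by $z$ and the elements $a_i,b_i,c_i$. After conjugation by a power of $t$, finitely many of these have indices in $[0,n]$ for some $n$. In $G_n$ they then generate a subgroup of the finite group $F_n\times P_1\times\cdots\times P_{n-1}$. So they generate a finite subgroup of $G$.
\end{proof}

\begin{proposition}\label{prop_fast}
Let $A$ be a matrix over $\C\Phi$. For all sufficiently large $n$,
$$
|\kappa_G(A)-\kappa_{G_n}(A)|<N_n^{-n}.
$$
Consequently, a linear relation with integer coefficients between finitely many numbers $\kappa_G(A)$ also holds between the numbers $\kappa_{G_n}(A)$ for all sufficiently large $n$.
\end{proposition}

\begin{proof}
The inequality follows from Lemma \ref{lemma_list}, Lemma \ref{lemma_limit} and \eqref{eq_choice}. If an integer combination of kernel dimensions vanishes over $G$, then over $G_n$ it is $O(N_n^{-n})$. By \eqref{eq_discrete} it is also an integer multiple of $1/N_n$. So it vanishes for large $n$.
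\end{proof}

\begin{proposition}\label{prop_residues}
For every $n$ the following hold.
\begin{enumerate}
\item $\kappa_{G_n}(T)\equiv|\Sigma\cap[1,n]|\pmod{\ell-1}$.
\item If $A$ is a matrix over $k\Phi$ and $d=[k(\zeta):k]$, then $\kappa_{G_n}(A)\equiv\kappa_{\Gamma_n}(A)\pmod d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $R$ be the kernel of $G_n\to H_n$. It is a subgroup of $P_1\times\cdots\times P_{n-1}$. Since $Q_j$ is a quotient of $H_n$, the image of $R$ in $P_j$ lies in the kernel of $P_j\to Q_j$. So $R$ is a finite $p$-group. The group $G_n$ acts on $R$ through its image in $P_1\times\cdots\times P_{n-1}$, which has admissible order.

The extension $\Q(\zeta,\mu_p)/\Q(\zeta)$ has degree $p-1$, which is divisible by $\ell-1$. Proposition \ref{prop_congruence}, with $s=p$ and $k=\Q(\zeta)$, gives
$$
\kappa_{G_n}(T)\equiv\kappa_{H_n}(T)\pmod{\ell-1}.
$$
By Proposition \ref{prop_kernel}, the right side is a sum of $|\Sigma\cap[1,n]|$ powers of $\ell$.

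(2) The element $z$ is trivial in every $P_j$. So the kernel of $G_n\to\Gamma_n$ is the central subgroup $\langle z\rangle$, of order $\ell$. Since $d$ divides $\ell-1$, we can apply Proposition \ref{prop_congruence} with $s=\ell$.
\end{proof}

\section{Atiyah problem}\label{sec_atiyah}

\subsection{Choice of the set $\Sigma$}

Call $\Sigma$ {\bf exceptional} if there exist indices $i,i'$, a divisor $d$ of $\ell-1$, and an integer $m$ not divisible by $d$, such that for all sufficiently large $n$
\begin{equation}\label{eq_exceptional}
m\cdot|\Sigma\cap[1,n]|\equiv\kappa_{\Gamma_n}(A_i)-\kappa_{\Gamma_n}(A_{i'})\pmod d .
\end{equation}

\begin{lemma}\label{lemma_exceptional}
Only countably many sets $\Sigma$ are exceptional.
\end{lemma}

\begin{proof}
The right side of \eqref{eq_exceptional} does not depend on $\Sigma$. When we pass from $n-1$ to $n$, the left side increases by $m$ if $n\in\Sigma$, and by $0$ otherwise. These two increments are different modulo $d$. So the quadruple $(i,i',d,m)$ determines $\Sigma$ up to a finite set.
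\end{proof}

Fix a set $\Sigma$ which is not exceptional, and put
$$
G:=G^\Sigma,\qquad r:=\kappa_G(T).
$$
We show that this pair has all the properties stated in Theorems \ref{thm_field} and \ref{thm_liouville}. By Lemma \ref{lemma_limit}, the group $G$ is finitely generated and (locally finite)-by-cyclic.

\subsection{The numbers which arise from $G$}

\begin{proof}[Proof of Theorem \ref{thm_liouville}]
Let $x=\kappa_G(A)$ and $x_n=\kappa_{G_n}(A)$. Then $x_n\in\frac1{N_n}\Z$, and $|x-x_n|<N_n^{-n}$ for large $n$. If $x$ is irrational, this says that $x$ is a Liouville number. If $x$ is rational with denominator $u$, then either $x=x_n$ or $|x-x_n|\ge1/(uN_n)$. So $x=x_n$ for large $n$, and $x\in\Z[\frac1{\ell p}]$.

Suppose that $G$ contains $U\wr\Z$, where $|U|=w\ge2$. By the theorem of W.~Dicks and T.~Schick \cite{DS}, there is an element of $\C(U\wr\Z)$ which, for every $j\ge2$, has an eigenspace of dimension
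$$
\frac{(w-1)^2}{w^j-1}.
$$
These numbers then belong to $\cC(G,\C)$. Take for $j$ a prime larger than $w$, $\ell$ and $p$. Every prime factor of $(w^j-1)/(w-1)$ is congruent to $1$ modulo $j$, and is therefore larger than $w$, $\ell$ and $p$. So the displayed rational number is not in $\Z[\frac1{\ell p}]$, which is a contradiction.
\end{proof}

\subsection{Dependence on the field}

\begin{proof}[Proof of Theorem \ref{thm_field}]
Let $k\subset\C$ be a field and let $d=[k(\zeta):k]$.

We first show that $dr\in\cC(G,k)$. Write $T=\sum_j\zeta^jT_j$, where the $T_j$ are matrices over $\Q\Phi$. Let $M\in M_d(k)$ be the companion matrix of the minimal polynomial of $\zeta$ over $k$. Then $\sum_jM^j\otimes T_j$ is a matrix over $k\Phi$. Diagonalizing $M$ turns it into a direct sum of $d$ Galois conjugates of $T$. By Theorem \ref{thm_jaikin}(2), its kernel has dimension $dr$. Taking direct sums, we get $mr\in\cC(G,k)$ for every positive multiple $m$ of $d$.

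Now let $m$ be a positive integer not divisible by $d$. Suppose that
$$
m\cdot\kappa_G(T)=\kappa_G(A)-\kappa_G(A')
$$
for some matrices $A,A'$ over $k\Phi$. By Proposition \ref{prop_fast}, for all large $n$ we have
$$
m\cdot\kappa_{G_n}(T)=\kappa_{G_n}(A)-\kappa_{G_n}(A').
$$
We reduce this equality modulo $d$. Proposition \ref{prop_residues} gives
$$
m\cdot|\Sigma\cap[1,n]|\equiv\kappa_{\Gamma_n}(A)-\kappa_{\Gamma_n}(A')\pmod d .
$$
By Lemma \ref{lemma_list} we may replace $A$ and $A'$ in this congruence by suitable $A_i$ and $A_{i'}$. Thus $\Sigma$ is exceptional, contrary to its choice. So $mr$ is not a difference of two elements of $\cC(G,k)$. Since $0\in\cC(G,k)$, it is not an element of $\cC(G,k)$ either.

It remains to see that $r$ is transcendental. Suppose that $r\in\Z[\frac1{\ell p}]$. Then $mr$ is a non-negative integer for some admissible $m$, and so $mr\in\cC(G,\Q)$. This is impossible, because $[\Q(\zeta):\Q]=\ell-1$ does not divide $m$. By Theorem \ref{thm_liouville}, $r$ is therefore a Liouville number, and hence transcendental.
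\end{proof}

\end{document}
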